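\documentclass[leqno,12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{Thm}{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dive}{div}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title[Integral gaps and a second gap]{Sharp integral gaps and a second gap for free boundary minimal surfaces in the three-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrozio and Nunes characterised the flat equatorial disk and the critical catenoid, among free boundary minimal surfaces in the unit three-ball, by the inequality $|A|^2\langle x,N\rangle^2\leq 2$. For embedded surfaces, we replace this pointwise bound by a scale-invariant integral bound, with the optimal constant for every exponent, and we raise the pointwise constant to $2+1/27$. Both results come from inequalities between curvature and topology that hold for all immersed free boundary minimal surfaces in the ball.
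\end{abstract}
\maketitle

\section{Introduction}

Let $B^3$ be the closed ball of radius one about the origin of $\mathbb{R}^3$. A compact minimal surface $\Sigma$ in $B^3$ has \emph{free boundary} when $\partial\Sigma$ lies on the unit sphere and $\Sigma$ is perpendicular to the sphere there. Our surfaces are connected and immersed, and need not be orientable. We write $A$ for the second fundamental form and $N$ for a local unit normal.

The two basic examples are the flat equatorial disk and the critical catenoid $\K$, which we recall in Section 2. They are distinguished from all others by the size of the function
\[
 Q=|A|^2\langle x,N\rangle^2 .
\]

\begin{Thm}[Ambrozio--Nunes \cite{AmbNun}]
A compact free boundary minimal surface in $B^3$ with $Q\leq 2$ everywhere is a flat equatorial disk or a critical catenoid.
\end{Thm}

This theorem has been carried over to other space forms by Li and Xiong \cite{LiXio}, to higher codimension by Barbosa and Viana \cite{BarVia1}, and to constant mean curvature by Barbosa, Cavalcante and Pereira \cite{BarCavPer}. Topological versions in higher dimensions are given in \cite{BarVia2} and \cite{Che}. For minimal surfaces in $B^3$, the hypothesis has remained the pointwise bound $Q\leq2$, which says exactly that $|x|^2$ is convex on $\Sigma$.

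Here we obtain the same conclusion without convexity. For $p\geq 0$, consider the scale-invariant integrals
\[
 \E_p(\Sigma)=\int_\Sigma Q^p\,|A|^2\,d\Sigma .
\]
Thus $\E_0=\int_\Sigma|A|^2$, and $\E_p^{1/p}$ tends to $\max Q$ as $p\to\infty$. Since $\max_\K Q=2$, the theorem of Ambrozio and Nunes corresponds to $p=\infty$ in conditions $a)$ and $b)$ of our main result.

\begin{ThmA}
Let $\Sigma$ be a compact embedded free boundary minimal surface in $B^3$. Suppose that one of the following conditions holds:
\begin{itemize}
\item[$a)$] $\E_p(\Sigma)\leq\E_p(\K)$ for some $p\in[0,\infty)$;
\item[$b)$] $\E_p(\Sigma)\leq\dfrac{\E_p(\K)}{\E_0(\K)}\,\E_0(\Sigma)$ for some $p\in[6,\infty)$;
\item[$c)$] $|A|^2\langle x,N\rangle^2\leq 2+\frac1{27}$ on $\Sigma$.
\end{itemize}
Then $\Sigma$ is a flat equatorial disk or a critical catenoid.
\end{ThmA}

The numbers $\E_p(\K)$ are given in \eqref{value}. The constants in $a)$ and $b)$ are optimal in the same sense as the constant $2$ above: strict inequality forces $\Sigma$ to be flat, and the critical catenoid attains equality. Condition $b)$ restricts only the mean value of $Q^p$ with respect to the measure $|A|^2d\Sigma$.

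For surfaces that may have self-intersections, we prove the following.

\begin{ThmB}
Let $\Sigma$ be a compact immersed free boundary minimal surface in $B^3$ that is not flat, and let $b=1-\chi(\Sigma)$ be its first Betti number.
\begin{itemize}
\item[$i)$] For every $p\geq0$, we have $\E_p(\Sigma)>\frac b2\,\E_p(\K)$.
\item[$ii)$] If $Q\leq2\lambda$ on $\Sigma$, where $\lambda>1$, then
\[
 4\pi(b-1)\left(\int_0^1\Big(\frac{\lambda-s^4}{\lambda-1}\Big)^{1/4}ds-1\right)\leq|\partial\Sigma| .
\]
\item[$iii)$] If $Q\leq 2$ in a neighbourhood of one point at which $\langle x,N\rangle^2$ attains its maximum, then $\Sigma$ covers a critical catenoid.
\end{itemize}
\end{ThmB}

Ambrozio and Nunes compared their theorem with the characterisation of equators and Clifford hypersurfaces of $S^{n+1}$ by $|A|^2\leq n$. In that comparison, condition $c)$ plays the role of the second gap $|A|^2\leq n+\delta(n)$ of Peng and Terng \cite{PenTer} and Ding and Xin \cite{DinXin}. Our method is different from theirs. Following the idea of Chern and Lashof \cite{CheLas}, we average the number of saddle points over a family of functions, which in our case are deformations of $|x|$. This shows that a surface as in Theorem A is a disk or an annulus. We then apply the uniqueness theorems recalled in Section 2.

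Two questions are left open. By Theorem B, condition $a)$ gives the same conclusion for all orientable immersed surfaces except possibly self-intersecting annuli. Such annuli exist \cite{FerHauMir}, and for them we prove the lower bound for $\E_p$ only with half of the expected constant. Also, we do not expect $2+1/27$ to be the best constant in $c)$.

\section{The equatorial disk and the critical catenoid}

A flat equatorial disk is the section of $B^3$ by a plane through the origin. By a theorem of Nitsche \cite{Nit}, every immersed free boundary minimal disk in $B^3$ is of this form. In particular, $b\geq1$ in Theorem B.

The corresponding statement for annuli was conjectured by Fraser and Li \cite{FraLi}: \emph{every embedded free boundary minimal annulus in $B^3$ is a critical catenoid}. It was recently proved by Parise and Zhu (\cite{ParZhu}, Theorem 1.1), and it also follows from independent work of Chodosh and Gianocca \cite{ChoGia}. Both proofs rest on the spectral characterisation of Fraser and Schoen \cite{FraSch}.

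We will also use the two-piece property of Lima and Menezes \cite{LimMen}: \emph{if $\Sigma$ is a compact embedded free boundary minimal surface in $B^3$, then each plane through the origin that does not contain $\Sigma$ divides it into exactly two connected components}.

Up to a rotation, $\K$ is parametrised by
\[
 (t,\theta)\in[-t_0,t_0]\times S^1\longmapsto a_0(\cosh t\cos\theta,\ \cosh t\sin\theta,\ t),
\]
where $t_0=1.1996\ldots$ solves $t\tanh t=1$ and $a_0=(t_0\cosh t_0)^{-1}$. In these coordinates,
\[
 |\langle x,N\rangle|=a_0(1-t\tanh t),\qquad |A|^2=\frac{2}{a_0^2\cosh^4t},
\]
and $d\Sigma=a_0^2\cosh^2t\,dt\,d\theta$. Therefore
\begin{equation}\label{value}
 \E_p(\K)=2^{p+1}\cdot4\pi\int_0^{t_0}\frac{(1-t\tanh t)^{2p}}{\cosh^{4p+2}t}\,dt .
\end{equation}

It is convenient to write $I_p=2^{-p-1}\E_p$. Substituting $y=\tanh t$ and using $0\leq 1-t\tanh t\leq1-y^2$, we find
\begin{equation}\label{catbound}
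 I_0(\K)=\frac{4\pi}{t_0},\qquad I_p(\K)\leq4\pi\int_0^{1/t_0}(1-y^2)^{4p}dy<4\pi\,\frac{\sqrt\pi}{4\sqrt p},
\end{equation}
where the last step, for $p>0$, uses $1-y^2\leq e^{-y^2}$. Now $1/t_0<6/7$, $\int_0^1(1-y^2)^2dy=8/15$ and $\sqrt\pi/4<12/25$. Hence
\begin{equation}\label{alpha}
 I_p(\K)<4\pi\alpha_p,\qquad\text{where}\quad
 \alpha_p=\begin{cases} 6/7 & \text{if } 0\leq p\leq 1/2,\\ 8/15 & \text{if } 1/2<p\leq1,\\ 12/(25\sqrt p) & \text{if } p>1.\end{cases}
\end{equation}

\section{Proof of the Theorems}

Throughout this section, $\Sigma$ is a compact immersed free boundary minimal surface in $B^3$, with principal curvatures $\pm\kappa$, $\kappa\geq0$, and $b=1-\chi(\Sigma)$. Let $n_0$ be the number of points of $\Sigma$ that are mapped to the origin. We put
\[
 r=|x|,\qquad u=|\langle x,N\rangle|,\qquad v=u/r\in[0,1],
\]
so that $Q=2\kappa^2u^2$ and $I_p=\int_\Sigma\kappa^2(\kappa u)^{2p}$. Near a point mapped to the origin we have $u=O(r^2)$. Hence $v/r$ is bounded on $\Sigma$.

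On the open set $\Sigma^*=\{u>0\}$ we choose $N$ so that $\langle x,N\rangle=u$, and we define
\[
 F:\Sigma^*\times(0,\infty)\to\mathbb{R}^3,\qquad F(x,\sigma)=\sigma x-N(x).
\]
The differential of $F$ multiplies the two principal directions by $\sigma\pm\kappa$ and sends $\partial_\sigma$ to $x$. Its Jacobian is therefore $u\,|\kappa^2-\sigma^2|$. The main point of the proof is that the topology of $\Sigma$ forces the region $\{\sigma<\kappa\}$ to cover almost all of the unit ball at least $b$ times.

\begin{lemma}\label{count}
For $|c|<1$, let $S(c)$ and $M(c)$ be the numbers of solutions of $F(x,\sigma)=c$ with $\sigma<\kappa(x)$ and with $\sigma>\kappa(x)$, respectively. For almost every such $c$, both numbers are finite, and
\[
 S(c)-M(c)=n_0+b-1,\qquad S(c)\geq b .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the Minkowski functional of the unit ball centred at $c$. That is, $\varphi(0)=0$, and for $x\neq0$ we have $\varphi(x)=1/\sigma$, where $\sigma$ is the unique positive solution of $|\sigma x-c|=1$. This function is positively homogeneous of degree one, is smooth away from the origin, and satisfies $\varphi\geq r/2$. Its Euclidean gradient $D\varphi$ is bounded and is a positive multiple of the unit vector $\sigma x-c$. Moreover, $\langle D\varphi,x\rangle=\varphi>0$.

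It follows that a point $x\neq0$ is critical for $\varphi|_\Sigma$ if and only if $x\in\Sigma^*$ and $\sigma x-c=N(x)$. So these critical points correspond bijectively to the solutions of $F(x,\sigma)=c$.

Let $(x,\sigma)$ be a solution. Near $x$, the functions $\varphi(y)-1/\sigma$ and $\frac12(|y-c/\sigma|^2-\sigma^{-2})$ of $y\in\mathbb{R}^3$ are defining functions of the same sphere, and they differ by a smooth positive factor. Since $x-c/\sigma=N/\sigma$, the Hessian of $\varphi|_\Sigma$ at $x$ is a positive multiple of $\mathrm{Id}-\sigma^{-1}dN$, whose eigenvalues are $1\pm\kappa/\sigma$. By Sard's theorem we may assume that $c$ is a regular value of $F$, so that $\sigma\neq\kappa$. Then $x$ is a non-degenerate saddle if $\sigma<\kappa$, and a non-degenerate local minimum if $\sigma>\kappa$.

Write $x=x^T+x^\perp$ for the decomposition into tangential and normal parts. We have
\[
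 \langle\nabla^\Sigma\varphi,x^T\rangle=\varphi-\langle D\varphi,x^\perp\rangle .
\]
Along $\partial\Sigma$, the vector $x=x^T$ is the outward conormal, so $\nabla^\Sigma\varphi$ points outwards. In a punctured neighbourhood of a point mapped to the origin, the right hand side is again positive, because $|x^\perp|=O(r^2)$. Hence $\nabla^\Sigma\varphi$ has an isolated singularity there, with the same index as $x^T$, namely $1$.

Thus there are finitely many critical points, and the Poincar\'e--Hopf theorem gives
\[
 n_0+M(c)-S(c)=\chi(\Sigma)=1-b .
\]
Finally, the minimum of $\varphi|_\Sigma$ is attained in the interior. Therefore $n_0+M(c)\geq1$, and so $S(c)\geq b$.
\end{proof}

We now integrate over $c$. Fix $p>0$ and consider the probability measure
\[
 d\rho=Z_p^{-1}(1-z^2)^{2p-1}dz\ \text{ on }(-1,1),\qquad Z_p=\int_{-1}^1(1-z^2)^{2p-1}dz .
\]
Its odd moments vanish, and integration by parts gives
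\begin{equation}\label{moments}
 \int z^2d\rho=\frac1{4p+1},\qquad\int z^4d\rho=\frac3{(4p+1)(4p+3)} .
\end{equation}
We define a constant $m$, and a function $w$ and a finite measure $\nu$ on $\Sigma^*$, by
\[
 m=\int(1+z)^2d\rho=\frac{4p+2}{4p+1},\qquad w=\frac{\kappa^2r^2}{v^2},\qquad d\nu=\frac{v^{4p+2}}{r^2}\,d\Sigma .
\]
They are chosen so that $I_p(\Sigma)=\int w^{p+1}d\nu$. As usual, $t_+=\max\{t,0\}$.

\begin{lemma}\label{integrated}
For every $p>0$,
\begin{align}
 \iint\big(w-(1+z)^2\big)_+\,d\rho\,d\nu&\geq\frac{2\pi b}{4p+1},\label{saddles}\\
 \int(w-m)\,d\nu&=\frac{2\pi(n_0+b-1)}{4p+1}.\label{signed}
\end{align}
\end{lemma}

\begin{proof}
Substitute $\sigma=(1+z)v/r$. Then
\[
 1-|F|^2=2\sigma u-\sigma^2r^2=v^2(1-z^2),
\]
so $|F|<1$ exactly when $|z|<1$. Moreover,
\[
 u(\kappa^2-\sigma^2)\,d\sigma=\frac{v^4}{r^2}\big(w-(1+z)^2\big)\,dz .
\]
Let $\psi(c)=Z_p^{-1}(1-|c|^2)^{2p-1}$. The area formula for $F$ gives
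\begin{align*}
 \int_{B^3}S\psi\,dc&=\iint\big(w-(1+z)^2\big)_+\,d\rho\,d\nu,\\
 \int_{B^3}M\psi\,dc&=\iint\big((1+z)^2-w\big)_+\,d\rho\,d\nu .
\end{align*}
Both integrals are finite, since $\nu$ is finite and $w\,d\nu=\kappa^2v^{4p}d\Sigma$. In polar coordinates, $\int_{B^3}\psi\,dc=2\pi\int z^2d\rho=2\pi/(4p+1)$. The two assertions now follow from Lemma \ref{count}.
\end{proof}

Together with \eqref{alpha}, the next proposition proves item $i)$ of Theorem B.

\begin{proposition}\label{energy}
For every $p\geq0$, we have $I_p(\Sigma)\geq2\pi\alpha_pb$.
\end{proposition}

\begin{proof}
We may assume that $b\geq1$. The case $p=0$ follows by letting $p\to0$.

Suppose that $0<p\leq1$, and let $P(t)=\rho(\{1+z<t\})$. For $0<t\leq2$,
\[
 \frac{P(t)}{t^{2p}}=\frac1{Z_p}\int_0^1s^{2p-1}(2-ts)^{2p-1}ds .
\]
If $p\leq1/2$, this is non-decreasing in $t$, so it is at most its value $4^{-p}$ at $t=2$. If $1/2<p\leq1$, then $Z_p\geq4/3$ and $2^{2p-1}\leq2p$, so it is at most $3/4$. Thus $P(t)\leq Ct^{2p}$ for all $t>0$, with $C=4^{-p}$ or $C=3/4$ respectively. Consequently,
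\[
 \int\big(w-(1+z)^2\big)_+d\rho=\int_0^wP(\sqrt s)\,ds\leq\frac{C}{p+1}\,w^{p+1},
\]
and \eqref{saddles} yields
\[
 I_p(\Sigma)\geq2\pi b\,\frac{p+1}{C(4p+1)} .
\]
For $1/2<p\leq1$, the last fraction is at least $\frac43\cdot\frac25=\frac8{15}$. For $p\leq1/2$, it is at least $\frac67$. Indeed, $4^p\geq1+\frac43p+\frac89p^2$, so
\[
 4^p(p+1)-\tfrac67(4p+1)\geq\tfrac17-\tfrac{23}{21}p+\tfrac{20}9p^2,
\]
and this quadratic has discriminant $(529-560)/441<0$.

Now suppose that $p>1$. Write $w=m(1+\xi)$, where $\xi\geq-1$, and let $\delta=m/\sqrt p$. By \eqref{moments}, the variance of $(1+z)^2$ with respect to $\rho$ is
\[
 4\int z^2d\rho+\int z^4d\rho-\Big(\int z^2d\rho\Big)^2\leq\frac{16p+6}{(4p+1)^2}\leq\delta^2 .
\]
Since $t_+\leq(t+\delta)^2/(4\delta)$ for all real $t$, we obtain
\[
 \int\big(w-(1+z)^2\big)_+d\rho\leq\frac{(m\xi+\delta)^2+\delta^2}{4\delta}=\frac m{2\sqrt p}\Big(1+\sqrt p\,\xi+\frac p2\,\xi^2\Big).
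\]
On the other hand, Bernoulli's inequality gives
\[
 (1+\xi)^{p+1}\geq(1+\xi)(1+p\xi)=1+(p+1)\xi+p\xi^2 .
\]
By \eqref{signed} we have $\int\xi\,d\nu\geq0$, and clearly $\sqrt p\leq p+1$. Therefore \eqref{saddles} implies
\[
 \frac{2\pi b}{4p+1}\leq\frac m{2\sqrt p}\int(1+\xi)^{p+1}d\nu=\frac{I_p(\Sigma)}{2\sqrt p\,m^p} .
\]
As $m^p\geq1+\frac p{4p+1}\geq\frac65$ and $4p+1\leq5p$, it follows that $I_p(\Sigma)\geq2\pi b\cdot12/(25\sqrt p)$.
\end{proof}

Item $ii)$ is obtained by adding up the identities \eqref{signed} for different values of $p$.

\begin{proposition}\label{pointwise}
Suppose that $Q\leq2\lambda$ on $\Sigma$, where $\lambda>1$, and let
\[
 Y(t)=(\lambda-t^4)^{-1/4}\int_0^t(\lambda-s^4)^{1/4}ds-t .
\]
Then $4\pi(b-1)\,Y(1)\leq|\partial\Sigma|$.
\end{proposition}

\begin{proof}
After multiplication by $4p+1$, equation \eqref{signed} states that
\begin{equation}\label{general}
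 \int_{\Sigma^*}\left(y'(v)\Big(\kappa^2-\frac{v^2}{r^2}\Big)-\frac{v\,y(v)}{r^2}\right)d\Sigma=2\pi(n_0+b-1)\,y(1)
\end{equation}
for $y(t)=t^{4p+1}$, that is, for every power with exponent greater than one. The function $Y$ is holomorphic in the disk $|t|<\lambda^{1/4}$, vanishes at $0$, and solves
\[
 (\lambda-t^4)\,Y'=t^3(Y+t).
\]
In particular $Y'(0)=0$, and the Taylor series of $Y$ converges in $C^1([0,1])$. Since $\kappa$ and $v/r$ are bounded, \eqref{general} holds for $y=Y$.

On $[0,1]$ we have $Y+t\geq0$, hence $Y'\geq0$ and $Y(1)\geq0$. The hypothesis means that $\kappa^2\leq\lambda/(r^2v^2)$. So the integrand in \eqref{general} is at most
\[
 \frac1{r^2}\left(Y'(v)\,\frac{\lambda-v^4}{v^2}-v\,Y(v)\right)=\frac{v^2}{r^2}.
\]
Since $\dive_\Sigma x^T=2$, we have $\dive_\Sigma(x^T/r^2)=2v^2/r^2$. Applying the divergence theorem outside small disks around the points mapped to the origin, we conclude that
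\[
 4\pi(n_0+b-1)\,Y(1)\leq2\int_\Sigma\frac{v^2}{r^2}\,d\Sigma=|\partial\Sigma|-2\pi n_0 .
\]
As $n_0\geq0$, the proposition follows.
\end{proof}

Item $iii)$ has a local proof. Its last step, in which a curve of minima of $|x|$ is shown to be a great circle, is taken from \cite{AmbNun}. The maximum points of the support function were used to characterise the critical catenoid, under a different hypothesis, by Espinar and Mar\'in \cite{EspMar}.

\begin{proposition}
Suppose that $\Sigma$ is not flat and that $Q\leq2$ near a point $x_0$ where $u$ attains its maximum $R$. Then $\Sigma$ covers a critical catenoid.
\end{proposition}

\begin{proof}
We use the standard formulas
\[
 |\nabla^\Sigma\langle x,N\rangle|=\kappa|x^T|,\qquad\Delta_\Sigma\langle x,N\rangle=-2\kappa^2\langle x,N\rangle .
\]
As $\Sigma$ is not flat, the first one shows that $R>0$, so $x_0$ is an interior point. Let $h=(r^2-R^2)/2$. Then $\nabla^\Sigma h=x^T$, and $\Hess_\Sigma h$ has eigenvalues $1\pm\kappa u$. All these objects are real analytic near $x_0$, with the possible exception of $\kappa$.

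We claim that $\kappa(x_0)>0$. Otherwise, since the Hopf differential is holomorphic, $\kappa$ is comparable to $|\zeta|^j$ for some $j\geq1$, where $\zeta$ is a conformal coordinate centred at $x_0$. Also $\Hess_\Sigma h(x_0)$ is the identity, so $|x^T|$ is bounded below by a positive multiple of $|\zeta|$. Hence the first non-zero homogeneous term in the Taylor series of $u-R$ has degree at most $j+2$. This term is harmonic, because $\Delta_\Sigma u=O(|\zeta|^{2j})$ and $j<2j$. It therefore changes sign, which is impossible at a maximum.

By the claim, $x^T=0$ and $h=0$ at $x_0$. Since $Q\leq2$, the function $h$ is convex near $x_0$, and so it is non-negative there. From $u\leq R$ we get, near $x_0$,
\begin{equation}\label{loj}
 0\leq2h\leq r^2-u^2=|\nabla^\Sigma h|^2 .
\end{equation}
Comparing terms of second order, we see that each eigenvalue $e$ of $\Hess_\Sigma h(x_0)$ satisfies $e\leq e^2$. The eigenvalue $1-\kappa u\in[0,1)$ must then be $0$, and the other one is $2$.

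Choose analytic coordinates $(s,t)$ centred at $x_0$ with $h_{ss}=h_{st}=0$ and $h_{tt}>0$ at $x_0$. The equation $h_t=0$ defines an analytic curve $\gamma$, parametrised by $s$. The function $g=h\circ\gamma$ is $O(s^3)$, and \eqref{loj} gives $0\leq g\leq C(g')^2$. Comparing orders of vanishing shows that $g\equiv0$. Thus, near $x_0$, the curve $\gamma$ is the set of minima of the convex function $h$, and so it is a geodesic up to parametrisation.

Along $\gamma$ we have $x=RN$. Hence $\gamma$ is an arc of a great circle of the sphere of radius $R$, and $\Sigma$ is tangent along $\gamma$ to the catenoid whose waist is that circle. By uniqueness in the Bj\"orling problem and analytic continuation, $\Sigma$ lies in this catenoid. The support function of the catenoid vanishes only on the two circles with parameter $\pm t_0$, while $u=0$ on $\partial\Sigma$. So these circles lie on the unit sphere, and $\Sigma$ covers the critical catenoid that they bound.
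\end{proof}

This completes the proof of Theorem B. To treat conditions $b)$ and $c)$ of Theorem A, we need to bound the boundary length of an embedded surface by its topology. Bounds of this kind go back to Fraser and Li \cite{FraLi}. The one below is a direct consequence of the two-piece property, whose topological implications were studied by Kusner and McGrath \cite{KusMcg}.

\begin{lemma}\label{length}
If $\Sigma$ is embedded, then $|\partial\Sigma|\leq2\pi(b+1)$ and $I_0(\Sigma)\leq4\pi b$.
\end{lemma}

\begin{proof}
Almost every plane through the origin is transverse to $\Sigma$ and to $\partial\Sigma$. Such a plane meets $\Sigma$ in closed curves and in some number $k$ of arcs. By the two-piece property, it cuts $\Sigma$ into two compact connected surfaces $\Sigma_\pm$ with non-empty boundary. Hence
\[
 1-b=\chi(\Sigma_+)+\chi(\Sigma_-)-k\leq2-k .
\]
So almost every great circle meets $\partial\Sigma$ in at most $2(b+1)$ points. By Crofton's formula, $|\partial\Sigma|$ is $\pi$ times the average number of these points, which proves the first inequality. Since $\partial\Sigma$ has geodesic curvature $1$ in $\Sigma$, the Gauss--Bonnet theorem gives $I_0(\Sigma)=|\partial\Sigma|+2\pi(b-1)$, and the second inequality follows.
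\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $b\geq2$. We show that each of the three conditions fails.

$a)$ By Proposition \ref{energy} and \eqref{alpha}, $I_p(\Sigma)\geq4\pi\alpha_p>I_p(\K)$ for every $p\geq0$.

$b)$ Let $p\geq6$. The convex function $w^{p+1}$ lies above its tangent line at $w=m(1+1/p)$, that is,
\[
 w^{p+1}\geq(p+1)(1+1/p)^pm^p\,(w-m).
\]
Integrating and using \eqref{signed}, we find
\[
 I_p(\Sigma)\geq\frac\pi2\,(b-1)\,G,\qquad G=\frac{4p+4}{4p+1}\Big(1+\frac1p\Big)^pm^p .
\]
The inequality $\log(1+t)\geq2t/(2+t)$, valid for $t\geq0$, gives
\begin{align*}
 \log G&\geq\frac6{8p+5}+\frac{2p}{2p+1}+\frac{2p}{8p+3}\\
 &=\frac54+\frac6{8p+5}-\frac4{8p+4}-\frac{3/4}{8p+3}\ \geq\ \frac54 .
\end{align*}
By Lemma \ref{length}, $I_0(\Sigma)\leq4\pi b\leq8\pi(b-1)$. In view of \eqref{catbound} and $t_0<1.2$, we obtain
\[
 \frac{I_p(\Sigma)}{I_0(\Sigma)}\geq\frac{e^{5/4}}{16}>0.218>\frac{t_0\sqrt\pi}{4\sqrt6}>\frac{I_p(\K)}{I_0(\K)} .
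\]

$c)$ If $Q\leq2+\frac1{27}$, we may apply Proposition \ref{pointwise} with $\lambda=1+\frac1{54}$. Since
\[
 \int_0^1(1-s^4)^{1/4}ds=\frac{\Gamma(5/4)^2}{\Gamma(3/2)}>0.925\qquad\text{and}\qquad54^{1/4}>2.71,
\]
we have $Y(1)>2.71\cdot0.925-1>3/2$. Together with Lemma \ref{length}, this gives
\[
 6\pi(b-1)<|\partial\Sigma|\leq2\pi(b+1),
\]
which is impossible for $b\geq2$.

Hence each of the three conditions implies $b\leq1$. A properly embedded surface in the ball is orientable, so $\Sigma$ is a disk or an annulus. In the first case it is a flat equatorial disk by \cite{Nit}, and in the second case it is a critical catenoid by \cite{ParZhu}.
\end{proof}

\end{document}
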